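# Exact effect of critically correlated traps on the density of states and on the longest wavelength mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion on a large critical site percolation cluster with an absorbing perimeter. Simulations have indicated that the critical trap correlations roughly double the stretch exponent of the low frequency density of states. We prove that, in every dimension $d\ge2$, they change neither this exponent nor its amplitude. Their effect is a prefactor, which we determine up to a factor tending to one. It is governed by the volume per site of a Minkowski sausage of the cluster. On the triangular lattice it raises the return probability by $t^{5/192+o(1)}$. We also prove, up to logarithmic factors, the finite size scaling hypothesis for the largest eigenvalue.

## I. INTRODUCTION

A particle diffusing among immobile traps is a basic model of diffusion limited reactions. The same equations describe scalar vibrations with clamped sites and an ideal chain in a random medium. At long times the return probability is controlled by rare, nearly trap free regions, which we call clearings.

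For independent traps this picture is a theorem. Donsker and Varadhan [1] found the stretched exponential decay in time. The corresponding integrated density of states obeys $\ln N(\epsilon)\sim-a\epsilon^{-d/2}$ with a known amplitude $a$ [2]. The exponent $d/2$ also holds for bond percolation at all densities, including the critical one [3]. The dominant clearing is a ball [4,5].

Giacometti and Nakanishi [6] and Mukherjee and Nakanishi [7] placed the traps on the perimeter of a large critical cluster. Fitting $\ln\rho(\epsilon)\sim-\epsilon^{-x}$ to the density of states, Ref. [7] obtained $x\approx2$ for $d=2$ and $x\approx3.2$ for $d=3$. It concluded that critical correlations suppress the clearings. It also proposed the relation $N(\epsilon_1)\sim1/(\text{cluster size})$ for the slowest mode. The results of [1–3] do not decide these questions, since they average over all clusters and the large ones have vanishing weight in that average. We know of no later determination.

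In this paper we show that $x=d/2$, with the uncorrelated amplitude. We then go beyond logarithmic accuracy and find the asymptotic *ratio* of the correlated and uncorrelated problems. For $d=2,3$ this ratio diverges, so the correlations in fact enhance the slow modes. Finally we establish the proposed finite size relation up to powers of the logarithm of the size.

## II. IDEAL CHAIN ON A LARGE CRITICAL CLUSTER

Each site of $\mathbb Z^d$ is open with probability $p=p_c$ and is a trap otherwise. Let $\omega$ be the set of open sites and $\mathcal C$ the cluster of the origin. For a set $A$ let $H_A=1-\mathbf W_A$, where $\mathbf W_A$ has entries $1/2d$ between neighbors in $A$ and zero elsewhere. We write $\epsilon_1(A)$ for the lowest eigenvalue of $H_A$ and $I_A(\epsilon)$ for the number of eigenvalues not exceeding $\epsilon$. Thus $\epsilon=1-\lambda$, which agrees to first order with the variable $|\ln\lambda|$ of [7].

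We select large clusters mainly by the usual ghost field. Mark each site independently with probability $1-e^{-1/S}$. Let $\mathcal O$ be the union of the open clusters containing a marked site, and put
$$M_S=P(0\in\mathcal O),\qquad P_S=P(\,\cdot\mid 0\in\mathcal O).$$
This weights a cluster by $1-e^{-|\mathcal C|/S}$, so $S$ sets the size scale of the substrate. For $S=0$ every site is marked, and we recover **uncorrelated traps** of density $1-p$. Clusters of an exactly prescribed size are treated in Theorem 3(b).

Let $N_S(\epsilon)$ and $\mathcal R_S(t)$ be the $P_S$-averages of the $(0,0)$ entries of $1(H_{\mathcal C}\le\epsilon)$ and $e^{-tH_{\mathcal C}}$. These are the integrated density of states and the return probability. On finite clusters the first average equals that of $I_{\mathcal C}(\epsilon)/|\mathcal C|$, because the origin is uniformly distributed in its cluster.

Let $j$ be the first positive zero of the Bessel function $J_{d/2-1}$ and $v_d$ the volume of the unit ball. Define
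$$r=r(\epsilon)=\frac{j}{\sqrt{2d\epsilon}},\qquad V=v_dr^d,\qquad \nu=\ln\frac1p,\qquad a=\nu v_d\Big(\frac{j^2}{2d}\Big)^{d/2}.$$
The ball of radius $r$ has lowest Dirichlet eigenvalue $\epsilon$ for $-\Delta/2d$, and $\nu V=a\epsilon^{-d/2}$. Let $D_s(z)$ be the set of sites within Euclidean distance $s$ of $z$, with $D_s=D_s(0)$. Put
$$g_S(s)=P(0\in\mathcal O\mid D_s\text{ open}),\qquad \kappa_S(s)=\frac{g_S(s)}{g_S(0)},\qquad \delta=\exp\big(-\epsilon^{-1/(100d)}\big).$$
The quantity $\kappa_S$ is purely geometric, and $\kappa_0=1$.

**Theorem 1.** *Let $d\ge2$. Uniformly in $S\ge0$, as $\epsilon\to0$,*
$$(1-o(1))\,N_0(\epsilon-\delta)\le\frac{N_S(\epsilon)}{\kappa_S(r)}\le(1+o(1))\,N_0(\epsilon+\delta),\tag{1}$$
$$\ln N_S(\epsilon)=-(a+o(1))\,\epsilon^{-d/2}.\tag{2}$$
*Uniformly in $S\ge0$, as $t\to\infty$,*
$$\mathcal R_S(t)=(1+o(1))\,\kappa_S\big(r(\epsilon_t)\big)\,\mathcal R_0(t),\qquad \epsilon_t=(da/2t)^{2/(d+2)}.\tag{3}$$

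The shift $\delta$, smaller than any power of $\epsilon$, allows for jumps of $N_0$. Since the estimates are uniform in $S$, they also cover the incipient infinite cluster limit $S\to\infty$.

Let $\pi(s)$ be the one-arm probability: given that $0$ is open, an open path in $D_s$ joins it to a neighbor of the complement of $D_s$.

**Theorem 2.** *Let $s\ge1$.*

*(a) $1\le\kappa_S(s)\le Cs^d$. If $S\ge Cs^{2d}$, then $\kappa_S(s)\ge1/(2\pi(s))$.*

*(b) Suppose that there is no infinite cluster at $p_c$. As $S\to\infty$ and then $s\to\infty$, $\kappa_S(s)$ diverges and*
$$\kappa_S(s)=(1+o(1))\;p\,E_S\frac{|\mathcal C+D_s|}{|\mathcal C|}.\tag{4}$$

*(c) For $d=2$ and $S\ge Cs^4$, $c/\pi(s)\le\kappa_S(s)\le C/\pi(s)$.*

The hypothesis of (b) is classical for $d=2$, and a proof for $d=3$ is given in the recent preprint [8]. It is used nowhere else. If the sausage volume in (4) scales with a box dimension $d_f$, the prefactor in (1) scales as $\epsilon^{-(d-d_f)/2}$.

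The proofs of Theorems 1 and 2 apply equally to the triangular lattice, with rhombi replacing cubes and linear interpolation on the faces. The amplitude $a$ then includes the site density $2/\sqrt3$. On that lattice $\pi(s)=s^{-5/48+o(1)}$ [9]. The prefactor in (1) is therefore $\epsilon^{-5/96+o(1)}$ for $S\ge C\epsilon^{-2}$, and
$$\mathcal R_S(t)/\mathcal R_0(t)=t^{5/192+o(1)}\qquad(S\ge Ct).$$

**Theorem 3.** *Let $d\ge2$ and $\epsilon_1=\epsilon_1(\mathcal C)$.*

*(a) As $S\to\infty$, the $P_S$-probability that $\mathcal C$ is finite and violates*
$$(\ln|\mathcal C|)^{-9}\le|\mathcal C|\,N_S(\epsilon_1)\le(\ln|\mathcal C|)^{9}\tag{5}$$
*tends to zero.*

*(b) Condition instead on $|\mathcal C|=n$, and let $N^{(n)}(\epsilon)$ be the average of $I_{\mathcal C}(\epsilon)/n$. Then $N^{(n)}$ obeys (2), uniformly in $n\ge C\epsilon^{-d/2}$. Moreover $\epsilon_1(\ln n)^{2/d}\to a^{2/d}$ in probability.*

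## III. ANALYSIS OF THE NORMAL MODES

Constants $c,C$ depend only on $d$ unless indicated. All $o(1)$ terms are uniform in $S$ and in the configuration. For $f$ supported in $A$,
$$\langle f,H_Af\rangle=\mathcal E(f):=\frac1{2d}\sum_{\text{edges }xy}(f(x)-f(y))^2 .$$

Besides the Harris and van den Berg–Kesten (BK) inequalities [10], we use two published results.

* For $S\ge1$, $M_S\ge cS^{-1/2}$ [11].
* Let $\mu(\Omega)$ be the lowest Dirichlet eigenvalue of $-\Delta/2d$ in an open set $\Omega$ of finite volume. There is a ball $B$ with $|B|=|\Omega|$ such that [12]
$$|\Omega|^{2/d}\big(\mu(\Omega)-\mu(B)\big)\ge c\,\big(|\Omega\triangle B|/|\Omega|\big)^2.\tag{6}$$

### A. The clearing

Coarse graining followed by a Faber–Krahn inequality is the method of [4,5]. We need the following variant, which treats all subsets of the open sites at once. Put $r_+=r+r^{1-1/(40d)}$. Let $\varphi_z$ be the normalized positive ground state of the continuum ball of radius $r$ about $z$, extended by zero and restricted to the lattice.

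**Lemma.** *Let $\epsilon$ be small and let $\Lambda$ be a cube of side at most $\exp(r^{1/4})$. Then*
$$P\big(\epsilon_1(\omega\cap\Lambda)\le\epsilon\big)\le\exp(-\nu V+Cr^{d-1/8}).\tag{7}$$
*There is an event $\mathcal G$, determined by $\omega$ within distance $r$ of $\Lambda$, with*
$$P(\mathcal G^c)\le\exp(-\nu V-cr^{d-1/8}).\tag{8}$$
*On $\mathcal G$ there is a site $z$ such that every $A\subset\omega\cap\Lambda$ with $\epsilon_1(A)\le\epsilon$ satisfies:*

*(i) $I_A(\epsilon)=1$;*

*(ii) $\epsilon_1(A\cap D_{r_+}(z))\le\epsilon_1(A)+\delta/8$;*

*(iii) its normalized ground state $u\ge0$ obeys $\|u-\varphi_z\|^2+r^2\mathcal E(u-\varphi_z)=o(1)$.*

**Proof.** *Coarse graining.* Tile the lattice by cubic cells of side $\ell=\lfloor r^{1/2}\rfloor$. Call a cell sparse if it has at most $r^{-1/4}\ell^d$ traps. This has probability at most $\exp[-(\nu-Cr^{-1/4}\ln r)\ell^d]$. Let $U$ be the union of the sparse cells meeting $\Lambda$. At most $\exp(Cr^{1/4})$ cells meet $\Lambda$, so a union bound gives
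$$P(|U|\ge X)\le\exp[-(\nu-r^{-1/5})X].\tag{9}$$
Put $\eta=r^{-1/8}$ and $\mathcal G=\{|U|\le(1+\eta)V\}$. Then (8) holds.

Let $f$ be supported in $\omega\cap\Lambda$. On a cell that is not sparse, $f$ vanishes on a fraction $r^{-1/4}$ of the sites. The squared mean of $f$ over the cell is therefore at most $r^{1/4}$ times its variance. The Poincaré inequality on each cell gives
$$\sum_{x\notin U}f(x)^2\le Cr^{5/4}\mathcal E(f).\tag{10}$$

*Location of the clearing.* Let $\tilde f$ be the linear interpolation of $f$ on the standard division of unit cubes into $d!$ simplices. Then $\int|\nabla\tilde f|^2=2d\,\mathcal E(f)$. Also, $\tilde f$ differs from the step function $f(\lfloor\cdot\rfloor)$ by at most $C\mathcal E(f)^{1/2}$ in $L^2$.

Suppose that $\mathcal G$ occurs and $\epsilon_1(\omega\cap\Lambda)\le\epsilon$, with normalized ground state $u\ge0$. By (10), the integral of $\tilde u^2$ outside $\hat U=U+[0,1)^d$ is at most $Cr^{-3/4}$. Put $\theta=\eta r^{-d/2}$ and $\Omega=\{\tilde u>\theta\}$. Then
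$$|\Omega\setminus\hat U|\le Cr^{-3/4}\theta^{-2}\le\eta V,\qquad \|(\tilde u-\theta)_+\|\ge\|\tilde u\|_{L^2(\hat U)}-\theta|\hat U|^{1/2}\ge1-C\eta .$$
Hence $|\Omega|\le(1+2\eta)V$ and $\mu(\Omega)\le(1+C\eta)\epsilon$. By (6), $|\Omega|\ge(1-C\eta)V$ and $|\Omega\triangle B|\le C\eta^{1/2}V$.

It follows that $|U|\ge(1-C\eta)V$. This bound also holds off $\mathcal G$, so (9) proves (7). It also follows that $|\hat U\setminus B|\le C\eta^{1/2}V$. Let $z$ be a site nearest the center of $B$ and let $r_0=(1+C\eta)r$. The set $U'=U\setminus D_{r_0}(z)$ then has at most $Cr^{d-1/16}$ sites.

*Gap outside the clearing.* Let $f$ be supported in $(\omega\cap\Lambda)\setminus D_{r_0}(z)$, and let $H=H_{\mathbb Z^d}$. The free heat kernel bound gives
$$\|f1_{U'}\|\le\|f-e^{-\tau H}f\|+|U'|^{1/2}\|e^{-\tau H}f\|_\infty\le(\tau\mathcal E(f))^{1/2}+C|U'|^{1/2}\tau^{-d/4}\|f\|.$$
Take $\tau$ to be a large multiple of $r^{2-1/(8d)}$, so that the last term is at most $\|f\|/2$. With (10) we obtain
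$$\|f\|^2\le Cr^{2-1/(8d)}\mathcal E(f).\tag{11}$$

*Localization.* Now let $u$ be any normalized eigenfunction of $H_A$, $A\subset\omega\cap\Lambda$, with eigenvalue $\epsilon'\le\epsilon$. For any function $\chi$,
$$\mathcal E(\chi u)=\epsilon'\|\chi u\|^2+\frac1{2d}\sum_{\text{edges }xy}u(x)u(y)(\chi(x)-\chi(y))^2.\tag{12}$$
Put $T(s)=\sum_{|x-z|>s}u(x)^2$. For $s\ge r_0$ choose $\chi(x)=\min\{1,(|x-z|-s)_+/w\}$, where $w$ is a large multiple of $r^{1-1/(16d)}$. The last term of (12) is at most $T(s-1)/w^2$. Thus (11) and (12) give $T(s+w)\le T(s-1)/e$. By iteration,
$$T(r_+-1)\le\exp(-r^{1/(30d)})=o(\delta).$$
Using (12) with $\chi=1_{D_{r_+}(z)}$ now proves (ii).

Interpolate this truncated function $\chi u$ and rescale lengths about $z$ by $r$, preserving the $L^2$ norm. The result is supported in a ball of radius $1+o(1)$, has norm $1+o(1)$, and has Dirichlet integral at most $j^2+o(1)$. The lowest eigenvalue $j^2$ of the unit ball is simple and isolated. So the result is within $o(1)$ in $H^1$ of the ground state of that ball, up to sign. The same is true of the rescaled interpolation of $\varphi_z$. Hence (iii) holds for $u$ or $-u$. Two orthogonal functions cannot both have this property, which proves (i). ∎

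### B. Attaching the clearing to the cluster

Let $J_s$ be the event that $D_s$ contains a marked site, or that a neighbor of $D_s$ is joined to a marked site by an open path outside $D_s$. This event is independent of $\omega\cap D_s$. It has probability $g_S(s)$, and it occurs whenever $\mathcal O$ meets $D_s$.

Let $\mathcal O'$ be the union of $\mathcal O$ and the marked sites. Then
$$P(\mathrm{dist}(0,\mathcal O')\le s)\le g_S(s)\le P(\mathrm{dist}(0,\mathcal O')\le s+1).$$
Since $g_S$ is nondecreasing, this gives $1\le\kappa_S(s)\le Cs^d$ for $s\ge1$.

The Voronoi cells of $\mathcal O'$ are convex. Increasing $s$ to $s'$ therefore multiplies the volume fraction of $\mathbb R^d$ within distance $s$ of $\mathcal O'$ by at most $(s'/s)^d$. This is Kneser's argument [13]. Passing back to lattice points,
$$g_S(s)\le g_S(s')\le\Big(\frac{s'+C}{s-C}\Big)^dg_S(s)\qquad(s'\ge s>C).\tag{13}$$

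Fix a small $\alpha>0$; the $o(1)$ terms may now depend on $\alpha$. Put $q=\lfloor\alpha r\rfloor$, $Q=\{0,\dots,q-1\}^d$ and $K=Q+D_{r_+}$. Define
$$F=P(\epsilon_1(\omega\cap K)\le\epsilon),\qquad F_S=P(\epsilon_1(\mathcal O\cap K)\le\epsilon).$$

The set $D=D_{r+\sqrt d}\subset K$ has $\epsilon_1(D)\le\epsilon$. To see this, sample the continuum ground state on $\mathbb Z^d+y$ and average over $y\in[0,1)^d$. The mean squared norm is one and the mean energy is at most $\epsilon$. Hence
$$F\ge p^{|D|}\ge\exp(-\nu V-Cr^{d-1}),\qquad P(\mathcal G^c)\le F\exp(-cr^{d-1/8}).\tag{14}$$

The central step is the factorization
$$(1-o(1))\,g_S(r_-)\,F\le F_S\le g_S\big((1+d\alpha)r\big)\,F,\qquad r_-=(1-(d+1)\alpha)r.\tag{15}$$
The upper bound follows from $K\subset D_{(1+d\alpha)r}$ and the independence property of $J_s$.

For the lower bound we must show that a connection arriving from outside really reaches the clearing. For each $y\in D_{r_-}$ fix a shortest lattice path $\gamma_y\subset D_{r_-}$ from $0$ to $y$. For $x\in Q$ let $\mathcal A_x$ be the increasing event that $x$ is open and its component in $\omega\cap K$ has $\epsilon_1\le\epsilon$. We claim that, uniformly in $y$,
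$$\frac1{|Q|}\sum_{x\in Q}P(\mathcal A_x,\ x+\gamma_y\text{ open})\ge(1-o(1))F.\tag{16}$$

Apply the Lemma in a cube containing $K$. Suppose that $\mathcal G$ occurs and $\epsilon_1(\omega\cap K)\le\epsilon$. The ground state $u$ of $\omega\cap K$ lives on one component, by (i). It vanishes outside $K$, so (iii) forces
$$\mathrm{dist}(z,Q)=o(r).\tag{17}$$
Indeed, otherwise a cap of the ball about $z$, of thickness proportional to $r$, would lie outside $K$. All paths $x+\gamma_y$ with $x\in Q$ therefore lie in $D_{(1-\alpha)r}(z)$, where $\varphi_z^2\ge c_\alpha r^{-d}$.

Put $v=u-\varphi_z$. The Cauchy–Schwarz inequality along the path and (iii) give
$$\sum_x\ \max_{x+\gamma_y}v^2\le2\|v\|^2+4d\,|\gamma_y|^2\,\mathcal E(v)=o(1).$$
So $u$ has a zero on $x+\gamma_y$ for only $o(r^d)$ sites $x\in Q$. For all other $x\in Q$ the path is open and $\mathcal A_x$ holds. With (14) this proves (16).

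On $J_{r_-}$ select, by a fixed rule not using $\omega\cap D_{r_-}$, a site $y\in D_{r_-}$ that is marked or has a neighbor joined outside the ball to a marked site. Let $h_y$ be the probability that $y$ is selected, so that $\sum_yh_y=g_S(r_-)$. Condition on $\zeta=\omega\cap D_{r_-}(x)$. By translation invariance,
$$P(x\in\mathcal O\mid\zeta)\ge\sum_yh_y\,1\{x+\gamma_y\text{ open}\}.$$
Both $\mathcal A_x$ and $\{x\in\mathcal O\}$ are increasing in the remaining variables. The Harris inequality therefore yields
$$F_S\ge P(\mathcal A_x,\ x\in\mathcal O)\ge\sum_yh_y\,P(\mathcal A_x,\ x+\gamma_y\text{ open}).$$
Averaging over $x\in Q$ and using (16) proves (15).

### C. Density of states and return probability

The function $M_SN_S$ is the integrated density of states of the stationary operator $H_{\mathcal O}$. At its continuity points it is the limit of the mean eigenvalue count per site in large cubes. Let $\Lambda$ have side $L=\lceil\delta^{-2}\rceil$. Then
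$$M_SN_S(\epsilon)\ge(L+1)^{-d}\,E\,I_{\mathcal O\cap\Lambda}(\epsilon),\qquad M_SN_S(\epsilon-\tfrac\delta2)\le(1+o(1))L^{-d}\,E\,I_{\mathcal O\cap\Lambda}(\epsilon-\tfrac\delta4).\tag{18}$$
The first bound is Dirichlet bracketing with nonadjacent cubes.

For the second, use the standard partition of unity $\sum_i\chi_i^2=1$, supported on translates of $\Lambda$ that overlap in layers of width $\lceil1/\delta\rceil$. It satisfies
$$\sum_i\mathcal E(\chi_if)\le\mathcal E(f)+C\delta^2\|f\|^2.$$
The map $f\mapsto(\chi_if)_i$ is an isometry, so the min–max principle applies.

Every count considered here is at most $L^d$ and vanishes unless $\mathcal O$ meets $\Lambda$. By the independence property of $J_s$, together with (14) and (15), the event $\mathcal G^c$ contributes at most
$$L^dP(\mathcal G^c)\,g_S(dL)\le CL^{2d}g_S(0)F\exp(-cr^{d-1/8})=o(F_S).$$

On $\mathcal G$, the count $I_{\mathcal O\cap\Lambda}(\epsilon-\delta/4)$ is at most one. If it equals one, (ii) gives $\epsilon_1(\mathcal O\cap D_{r_+}(z))\le\epsilon$. Tile the lattice by translates of $Q$. The site $z$ lies in one of $(1+o(1))(L/q)^d$ tiles, and the corresponding translate of $K$ contains $D_{r_+}(z)$. Therefore
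$$M_SN_S(\epsilon-\delta/2)\le(1+o(1))\,q^{-d}F_S.$$

Conversely, place translates of $Q$ separated by gaps $\lceil\alpha q\rceil$, with the corresponding translates $K'$ of $K$ inside $\Lambda$. On $\mathcal G$ at most one of these has $\epsilon_1(\mathcal O\cap K')\le\epsilon$, because (17) would hold for each with the same $z$. If one does, then $I_{\mathcal O\cap\Lambda}(\epsilon)\ge1$. Therefore
$$M_SN_S(\epsilon)\ge(1-o(1))(1+\alpha)^{-d}q^{-d}F_S.$$

Insert (13), (15) and $M_S=p\,g_S(0)$. For all $S$ and all $\epsilon<\epsilon_0(\alpha)$,
$$\frac{N_S(\epsilon-\delta/2)}{\kappa_S(r)}\le(1+C\alpha)\frac F{pq^d},\qquad \frac{N_S(\epsilon)}{\kappa_S(r)}\ge(1-C\alpha)\frac F{pq^d}.\tag{19}$$
The right sides do not depend on $S$. Comparing (19) with its case $S=0$, at the energies $\epsilon$ and $\epsilon+\delta$, and letting $\alpha\to0$ proves (1). Equation (2) follows from (19), (7), (14) and $1\le\kappa_S\le Cr^d$.

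Finally,
$$\mathcal R_S(t)=t\int_0^\infty e^{-t\epsilon}N_S(\epsilon)\,d\epsilon.$$
The function $t\epsilon+a\epsilon^{-d/2}$ has its unique minimum at $\epsilon_t$. By (2), all but a fraction $o(1)$ of the integral comes from $|\epsilon/\epsilon_t-1|\le\alpha$, uniformly in $S$. On this interval $\delta=o(1/t)$, so the shifts in (1) cost a factor $1+o(1)$. By (13), $\kappa_S(r)$ varies there by a factor $1+O(\alpha)$. This proves (3) and completes the proof of Theorem 1. ∎

### D. The prefactor

The first part of Theorem 2(a) was shown above. If $0\in\mathcal O$ and $D_s$ has no mark, then the one-arm event and $J_s$ both occur. They are independent, so
$$g_S(0)\le|D_s|/S+\pi(s)g_S(s).$$
For $S\ge Cs^{2d}$ the first term is at most $g_S(0)/2$, since $g_S(0)\ge cS^{-1/2}$. This proves (a), and also the divergence in (b).

For (4), put $m(s)=P(\mathcal O\cap D_s\ne\emptyset)$ and $\sigma(s)=E_S|\mathcal C+D_s|/|\mathcal C|$. Then
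$$m(s)\le g_S(s)\le m(s+1)+|D_s|/S.$$
By translation invariance, the mean number of marked clusters meeting $D_s$ is $M_S\sigma(s)$. By the BK inequality, $k$ or more of them occur with probability at most $m(s)^k$. Hence
$$m(s)\le M_S\sigma(s)\le\frac{m(s)}{1-m(s)}.$$
As $S\to\infty$ we have $m(s)\to0$ and $SM_S\to\infty$. So $(1-o(1))p\sigma(s)\le\kappa_S(s)\le p\sigma(s+1)+o(1)$, and (13) gives (4).

For (c), consider three increasing events:

* an open arm from $0$ to distance $3s$;
* an open circuit around $0$ in $D_{3s}\setminus D_{2s}$;
* an open path from a neighbor of $D_s$ to a marked site outside $D_{3s}$.

Together they imply $0\in\mathcal O$. For large $s$ the Russo–Seymour–Welsh estimates [14] bound the circuit probability below and give $\pi(3s)\ge c\pi(s)$. By the Harris inequality,
$$g_S(0)\ge c\,\pi(s)\big[g_S(s)-|D_{3s}|/S\big]\ge c\,\pi(s)g_S(s)$$
for $S\ge Cs^4$. Bounded $s$ is covered by (a). This proves Theorem 2. ∎

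### E. The longest wavelength mode

We now fix $\alpha$ and first bound the jumps of $N_0$. Suppose that $\epsilon_1(\omega\cap K)\le\epsilon$, with normalized ground state $u\ge0$ on a component $\Gamma$. For an outer neighbor $y$ of $\Gamma$ put $b_y=\sum_{x\sim y}u(x)/2d$. Summing the eigenvalue equation gives
$$\sum_yb_y=\epsilon_1(\Gamma)\sum_xu(x)\ge\epsilon_1(K)\ge c\epsilon.$$
Some $b_y$ is therefore at least $c\epsilon r^{-d}$. The trial function $u+b_y1_{\{y\}}$ shows that adding $y$ to $\Gamma$ lowers the eigenvalue by at least $b_y^2\ge c\epsilon^{d+2}$.

Opening $y$, if it is closed, is at most $Cr^d$-to-one and changes probabilities by a bounded factor. Dirichlet bracketing then gives $N_0(\epsilon-c\epsilon^{d+2})\ge cr^{-2d}F$. Combined with (19) and (1), this yields
$$N_0(\epsilon+\epsilon^{d+3})\le C\epsilon^{-d/2}N_0(\epsilon),\qquad N_0(\epsilon)\le CF,\qquad c\epsilon^{d/2}\le\frac{N_S(\epsilon)}{N_0(\epsilon)}\le C\epsilon^{-d}.\tag{20}$$

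For $n$ a power of two, let $\epsilon^\pm$ be the least energies at which $N_0$ reaches $n^{-1}(\ln n)^{\pm5}$. They are of order $(\ln n)^{-2/d}$. By (20), $N_0(\epsilon^\pm)$ exceeds these levels by a factor of at most $C\ln n$. Again by (20), inequality (5) holds for large $n$ if $n\le|\mathcal C|<2n$ and $\epsilon^-<\epsilon_1\le\epsilon^+$.

Also $P_S(|\mathcal C|<S^{1/4})\le S^{-3/4}/M_S\to0$. It therefore suffices to sum the two failure probabilities over dyadic $n\ge S^{1/4}/2$.

*The eigenvalue is not too small.* Concavity and monotonicity of $1-e^{-x}$ give $\min(1,n/S)M_n\le M_S$. Comparing the ghost weights at $S$ and at $n$,
$$P_S(n\le|\mathcal C|<2n,\ \epsilon_1\le\epsilon^-)\le C\,\frac{\min(1,n/S)M_n}{M_S}\,nN_n(\epsilon^-)\le\frac C{(\ln n)^2}.$$
The dyadic sum tends to zero.

*The eigenvalue is not too large.* Put $\varrho=9r^2$. We claim that the component of any given $y\in D_\varrho$ in $\omega\cap D_\varrho$ has $\epsilon_1\le\epsilon$ with probability at least $cFr^{-d}$.

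A path of bounded length in $D_\varrho$ joins $y$ to a site $y'$ with $|y'|\le\varrho-1$. With probability $F$ there is an open connected $\Gamma\subset K$ with $\epsilon_1(\Gamma)\le\epsilon$. With probability at least $F/|K|$, such a $\Gamma$ exists and one particular site $x_0$ maximizes $x\cdot y'$ over it. Translate $x_0$ to $y'$. Since $K\subset D_{2r}$, every $x\in\Gamma$ satisfies
$$|y'+x-x_0|^2\le(\varrho-1)^2+16r^2\le\varrho^2.$$
So the translate lies in $D_\varrho$. Opening the short path and using the Harris inequality proves the claim.

Cover the lattice by a bounded number of families of disjoint translates of $D_\varrho$. A cluster with at least $n$ sites meets at least $cn/\varrho^d$ balls of some family. For a fixed family, explore the cluster site by site, revealing a whole ball when one of its sites is first needed. At that moment the ball is unexamined, so the claim applies. Hence
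$$P(n\le|\mathcal C|<\infty,\ \epsilon_1>\epsilon)\le C\exp(-cnFr^{-3d}).$$
At $\epsilon=\epsilon^+$ this is at most $C\exp[-c(\ln n)^2]$, by (20). After division by $M_S\ge cS^{-1/2}$, the dyadic sum still tends to zero. This proves Theorem 3(a). ∎

### F. Clusters of exactly $n$ sites

Let $Z_n=P(|\mathcal C|=n)$. Madras [15] proved, for site as well as bond percolation, that $Z_{n+1}/Z_n$ converges to $\lim Z_n^{1/n}$. At $p_c$ this limit is one. Indeed, at any density $p'>p$ the probability of size $n$ decays subexponentially [16], and it is at most $(p'/p)^nZ_n$. Consequently, uniformly for positive indices and $|k|\le Cr^d$,
$$Z_{n+k}=e^{o(r^d)}Z_n,\qquad Z_k=e^{o(r^d)}.\tag{21}$$

We use a surgery modeled on the pattern insertion of [15]. Let $\Lambda_l=[-l,l]^d\cap\mathbb Z^d$, with $l=\lceil br\rceil$ and $b\ge2$ fixed. Given a cluster meeting $\Lambda_l$, open the shell $\Sigma=\Lambda_{l+1}\setminus\Lambda_l$. Then close all sites of $\Lambda_{l+2}\setminus\Lambda_{l+1}$ that do not belong to the given cluster.

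Whatever is now placed in $\Lambda_l$, the cluster of $\Sigma$ agrees with the given cluster outside $\Lambda_{l+1}$. Only two shells are altered, so the image of an event has at least $\exp(-C_br^{d-1})$ times its probability.

*Upper bound on $N^{(n)}$.* The function $Z_nN^{(n)}$ is the integrated density of states of the union of all $n$-site clusters. Put $\epsilon'=(1+C/b^2)\epsilon$. A partition of unity on scale $l$, as in (18), gives
$$Z_nN^{(n)}(\epsilon)\le C\,P\big(\text{an }n\text{-site cluster meets }\Lambda_l,\ \epsilon_1(\omega\cap\Lambda_l)\le\epsilon'\big).$$
After the surgery, $\Sigma$ is open and its cluster has between $n-|\Lambda_{l+1}|$ and $n$ sites outside $\Lambda_{l+1}$. This event is independent of $\omega\cap\Lambda_l$. By (21) its probability is at most $e^{o(r^d)}Z_n$. Using (7) at $\epsilon'$ and letting $b\to\infty$ gives $\ln N^{(n)}(\epsilon)\le-\nu V+o(r^d)$.

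*Lower bound on $N^{(n)}$.* Take $b=2$. Apply the surgery to $\mathcal C$ on the event $|\mathcal C|=n-|\Lambda_{l+1}|-1$. Then open the ball $D$ of Sec. III B and a segment from $0$ to $\Sigma$. For some $n'$ with $1\le k:=n-n'\le Cr^d$ this shows that
$$P(|\mathcal C|=n',\ D\subset\mathcal C)\ge e^{-\nu V-o(r^d)}Z_n.$$
Attach a $k$-site lattice animal, putting its lexicographically first site one step in the first coordinate direction beyond the last site of $\mathcal C$. This operation is injective. The weight $p^{\rm size}(1-p)^{\rm perimeter}$ of the union is at least the product of the two weights. The attached animals have total weight $Z_k/k$. So (21) gives
$$P(D\subset\mathcal C\mid|\mathcal C|=n)\ge e^{-\nu V-o(r^d)}.$$
The left side is the mean fraction of cluster sites that are centers of a translate of $D$ contained in $\mathcal C$. A fraction $cr^{-d}$ of these translates can be chosen disjoint and nonadjacent, and each supplies a mode. Thus $N^{(n)}$ obeys (2).

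*The lowest eigenvalue.* Fix $0<\beta<1$. If $\nu V=(1+\beta)\ln n$, then
$$P(\epsilon_1\le\epsilon\mid|\mathcal C|=n)\le nN^{(n)}(\epsilon)\to0.$$

If $\nu V=(1-\beta)\ln n$, let $X$ be the event that $|\mathcal C|=n$ and $\mathcal C$ contains no translate of $D$. Apply the surgery to $X$ and open $D$ and the segment. The new cluster has size $n'=n+O(r^d)$. It contains at most $Cr^d$ translates of $D$, since each must meet $\Lambda_{l+1}$, and one of them is centered at the origin.

The origin is uniform in its cluster, so this has probability at most $Cr^dZ_{n'}/n'$ for each $n'$. By (21),
$$P(X)/Z_n\le e^{\nu V+o(r^d)}/n\to0.$$
Outside $X$ a cluster of size $n$ has $\epsilon_1\le\epsilon$. Letting $\beta\to0$ proves Theorem 3(b). ∎

## IV. SUMMARY

Traps on the perimeter of a large critical cluster produce the same stretched exponential as independent traps of density $1-p_c$. The slow modes live in the same spherical clearings. A clearing, however, is a large target and is more easily joined to a large cluster than a single site is. The ratio $\kappa_S(r)$ of the two connection probabilities is the whole asymptotic effect of the correlations.

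Table I compares the exact values with the fits of [7]. At the largest simulated size, $n=5\times10^4$, the clearing volume $(\ln n)/\nu$ is only about 21 sites for $d=2$ and 9 sites for $d=3$. This suggests that the doubled exponent is an effective exponent of very small clearings. The finite size hypothesis of [7], by contrast, holds in the form (5).

Two limitations remain. The ratios (1) and (3) are proved in the ghost field ensemble, while for exactly $n$ sites we obtain only the leading logarithmic behavior. For $d=3$ the prefactor is identified by (4), but writing it as a power requires the existence of $d_f$, which we do not prove.

**TABLE I.** Stretch exponent $x$ and amplitude $a$. The amplitude is evaluated with the numerical thresholds $p_c\approx0.5927$ and $0.3116$.

| $d$ | exact $x$ | $a$ | $x$ from the density of states [7] | $x$ from $\epsilon_1$ [7] |
|---|---|---|---|---|
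| 2 | $1$ | $2.38$ | $2\pm0.5$ | $2.23^{+0.3}_{-0.7}$ |
| 3 | $3/2$ | $10.3$ | $3.24^{+0.3}_{-0.7}$ | $3.26^{+0.3}_{-0.7}$ |

## REFERENCES

[1] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975); **32**, 721 (1979).

[2] P. Antal, Ann. Probab. **23**, 1061 (1995); M. Biskup and W. König, Ann. Probab. **29**, 636 (2001).

[3] W. Kirsch and P. Müller, Math. Z. **252**, 899 (2006); P. Müller and P. Stollmann, J. Funct. Anal. **252**, 233 (2007).

[4] A.-S. Sznitman, Commun. Pure Appl. Math. **44**, 1137 (1991); E. Bolthausen, Ann. Probab. **22**, 875 (1994); T. Povel, Probab. Theory Relat. Fields **114**, 177 (1999).

[5] J. Ding and C. Xu, arXiv:1807.08168; J. Ding, R. Fukushima, R. Sun and C. Xu, arXiv:1806.08319, 1904.07433 and 1910.04449.

[6] A. Giacometti and H. Nakanishi, Phys. Rev. E **50**, 1093 (1994).

[7] S. Mukherjee and H. Nakanishi, arXiv:cond-mat/9510056.

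[8] OpenAI, *Critical bond and site percolation on the cubic lattice*, preprint (2026), github.com/openai/math.

[9] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[10] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[11] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[12] L. Brasco, G. De Philippis and B. Velichkov, Duke Math. J. **164**, 1777 (2015).

[13] M. Kneser, Math. Nachr. **5**, 241 (1951).

[14] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982).

[15] N. Madras, Ann. Comb. **3**, 357 (1999).

[16] M. Aizenman, F. Delyon and B. Souillard, J. Stat. Phys. **23**, 267 (1980).
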